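\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\1}{\mathbf 1}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\eeta}{{\boldsymbol\eta}}
\newcommand{\DD}{{\boldsymbol D}}
\newcommand{\BV}{{\rm BV}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\PG}{{\Pi_{\rm G}}}
\newcommand{\cS}{\mathscr S}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Ba}{Bar}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\restr}{restr}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
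\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Geodesic master plans on $\CD(K,\infty)$ spaces]{Geodesic master plans for BV functions on arbitrary $\CD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that on every $\CD(K,\infty)$ space the test plans concentrated on geodesics determine the BV functions and their total variation measures. The space may branch and may have infinite dimension and infinite mass. The proof also yields a geodesic master plan for $W^{1,1}$ and the two-sidedness property of $\CD(K,N)$ spaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Functions of bounded variation on a metric measure space $(\X,\sfd,\mm)$ were defined by Miranda \cite{Mir} through relaxation. Ambrosio and Di Marino \cite{ADM} later described the same space by restricting functions to curves: $f\in L^1(\mm)$ is BV when there is a finite measure $\mu$ such that
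\begin{equation}\label{eq:BV}
\int\gamma_\#|D(f\circ\gamma)|\,\d\ppi(\gamma)\le\Comp(\ppi)\Lip(\ppi)\,\mu
\end{equation}
for every $\infty$-test plan $\ppi$, and the least such $\mu$ is the total variation $|\DD f|$. A family of plans is a \emph{master family} if testing \eqref{eq:BV} on that family alone gives the same functions and the same measures.

Nobili, Pasqualetto and Schultz \cite{NPS} proved that countable master families always exist. They also proved that the plans concentrated on geodesics form a master family if $\X$ is a \emph{non-branching} $\CD(K,N)$ space with $N<\infty$ and $\mm(\X)<\infty$. The three restrictions enter through the theorem of \cite{ACCMS} that the curvature-dimension condition does not depend on the transport exponent, which is used to build $W_\infty$-geodesics with bounded density. Related later work \cite{GN,NRV} also interpolates with the exponent dual to the one under study. In particular, the result of \cite{NRV} on total variations in $\CD(K,N)$ spaces still assumes essential non-branching and finite mass. General $\CD$ spaces, however, can branch very badly \cite{Mag}.

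We remove all three restrictions. Our main results are the following.
\begin{itemize}
\item[i)] On every $\CD(K,N)$ space with $K\in\R$ and $N\in(1,\infty]$, the $\infty$-optimal dynamical test plans form a master family for $\BV(\X)$ (Theorem \ref{thm:main}). Countably many of them suffice, and a single geodesic plan suffices in the curvewise sense (Corollary \ref{cor:count}).
\item[ii)] All we need is that $W_2$-interpolation in small balls increases densities by a factor tending to $1$. This cannot be weakened to a fixed factor $\Lambda>1$, however close to $1$ (Proposition \ref{prop:example}).
\end{itemize}
The same tools have two further consequences.
\begin{itemize}
\item[iii)] Every $\CD(K,N)$ space with $N<\infty$ has the two-sidedness property (Corollary \ref{cor:two}). This answers the $\CD$ part of a question of Bonicatto, Lahti and Pasqualetto \cite[Section 2]{BLP}. The property was known for ${\sf RCD}(K,N)$ spaces \cite{BPR}.
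\item[iv)] On every $\CD(K,\infty)$ space, $W^{1,1}(\X)$ consists of the BV functions with $|\DD f|\ll\mm$, and it has a master plan concentrated on geodesics (Appendix \ref{app}). The first fact was known under the ${\sf RCD}$ condition \cite{GH}, and the second on ${\sf RCD}(K,N)$ spaces of finite mass \cite{NPS}.
\end{itemize}

Let us describe the proof of i). Curvature is used only through Rajala's $W_2$-geodesics with bounded density \cite{Raj}. The lengths of their curves are controlled only in quadratic mean, whereas \eqref{eq:BV} involves the maximal length. We get around this in three steps.
\begin{itemize}
\item Cutting geodesics into pieces of equal length, we replace $\Comp(\ppi)\Lip(\ppi)$ by a bound on the barycenter of $\ppi$, in the sense of \cite{ADMS}. This leads to a \emph{geodesic variation} $V_f$.
\item If $f$ is a characteristic function, a plan $\ppi$ with compression close to $1$ that runs from $\{f=0\}$ to $\{f=1\}$ has $\int\ell^{-1}\d\ppi$ essentially bounded by $V_f(\X)$, where $\ell$ denotes length. H\"older's inequality combines this with the bound on $\int\ell^2\d\ppi$ and loses no constant.
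\item To pass from sets to functions we need a coarea inequality for $V_f$. This is the delicate point, because different levels of $f$ may be detected by different plans that compete for the same mass. We show that if the two sides of an interface offer different amounts of room, then the flux of geodesics across it is \emph{strictly} larger than the smaller amount. This forces the flux to be constant across the levels of a jump. It also gives iii) and iv).
\end{itemize}

On non-branching ${\sf MCP}(K,N)$ spaces, geodesic plans recover $|\DD f|$ up to a factor $2^N$ \cite[Remark 3.8]{NPS}. We do not decide whether that factor can be removed. By ii), a proof would have to use more than a density bound with a fixed constant.

\section{Preliminaries}

\subsection{Test plans and BV functions}
Throughout, $(\X,\sfd)$ is complete and separable, and $\mm$ is a Borel measure that is finite on bounded sets. For a curve $\gamma$ and a function $f$ we write
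\[
\e_t(\gamma)=\gamma_t,\qquad \restr_s^t(\gamma)_r=\gamma_{(1-r)s+rt},\qquad \Delta_f(\gamma)=f(\gamma_1)-f(\gamma_0).
\]
We denote by $\Geo(\X)$ the set of constant-speed minimising geodesics on $[0,1]$, and put $\ell(\gamma)=\sfd(\gamma_0,\gamma_1)$. For $g\in L^1(0,1)$ and $U\subseteq(0,1)$ open,
\begin{equation}\label{eq:1D}
|Dg|(U)=\sup\Big\{-\int_0^1 g\varphi'\,\d s:\ \varphi\in C^1_c(U),\ |\varphi|\le1\Big\}.
\end{equation}
See \cite{AFP} for BV functions of one variable.

An \emph{$\infty$-test plan} is a probability measure $\ppi$ on $C([0,1],\X)$ that is concentrated on $L$-Lipschitz curves and satisfies $(\e_t)_\#\ppi\le C\mm$ for all $t$. The least constants $L$ and $C$ are $\Lip(\ppi)$ and $\Comp(\ppi)$. The \emph{trace} of $\ppi$ is $\bigcup_t\spt(\e_t)_\#\ppi$.

Let $\Pi$ be a family of $\infty$-test plans. As in \cite{NPS}, $\BV_\Pi(\X)$ consists of those $f\in L^1(\mm)$ for which there is a finite measure $\mu$ such that, for every $\ppi\in\Pi$, we have $f\circ\gamma\in\BV(0,1)$ for $\ppi$-a.e.\ $\gamma$ and \eqref{eq:BV} holds. The least such $\mu$ is $|\DD f|_\Pi$. The subscript is omitted when $\Pi$ contains all plans. The family $\Pi$ is a \emph{master family} if $\BV_\Pi(\X)=\BV(\X)$ and $|\DD f|_\Pi=|\DD f|$ for all $f\in\BV(\X)$.

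The space $\BV^\star_\Pi(\X)$ consists of those $f\in L^1(\mm)$ for which there is $C\ge0$ with
\begin{equation}\label{eq:star}
\int\Delta_f\,\d\ppi\le\Comp(\ppi)\Lip(\ppi)\,C
\end{equation}
for all $\ppi\in\Pi$. For $\Omega$ open, $|\DD f|^\star_\Pi(\Omega)$ is the least $C\ge0$ that works for all $\ppi\in\Pi$ whose trace has positive distance from $\X\setminus\Omega$. We use two known facts.

\begin{theorem}[{\cite{ADM}, \cite[Theorem 4.5.3]{DM}}]\label{thm:DM}
A function $f\in L^1(\mm)$ is in $\BV(\X)$ if and only if \eqref{eq:star} holds for some $C\ge0$ and all $\infty$-test plans. The least such $C$ is $|\DD f|(\X)$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 2.9]{NPS}}]\label{lem:ends}
Let $\ppi$ be an $\infty$-test plan and let $f\in L^1(\mm)$ satisfy $f\circ\gamma\in\BV(0,1)$ for $\ppi$-a.e.\ $\gamma$. Then $|\Delta_f(\gamma)|\le|D(f\circ\gamma)|((0,1))$ for $\ppi$-a.e.\ $\gamma$.
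\end{lemma}

The lemma also applies to bounded $f$ when the trace of $\ppi$ is bounded. It implies that $\BV(\X)\subseteq\BV_\Pi(\X)\subseteq\BV^\star_\Pi(\X)$, and that
\begin{equation}\label{eq:easy}
|\DD f|^\star_\Pi(\Omega)\le|\DD f|_\Pi(\Omega)\le|\DD f|(\Omega)\qquad\text{for }f\in\BV(\X)\text{ and }\Omega\text{ open}.
\end{equation}

Finally, $\PG$ is the family of $\infty$-test plans $\ppi$ with bounded support that are concentrated on $\Geo(\X)$ and satisfy $\Lip(\ppi)=W_\infty((\e_0)_\#\ppi,(\e_1)_\#\ppi)$. Here $W_\infty$ is the infimum of $\|\sfd\|_{L^\infty(\alpha)}$ over all couplings $\alpha$ of the two measures.

\subsection{Curvature and interpolation}
We understand $\CD(K,N)$, for $N\in(1,\infty]$, in the weak sense of Sturm \cite{Stu}; see also \cite{LV}. Thus the convexity inequality for the entropy is required along some $W_2$-geodesic. We need only the following consequence.

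\begin{definition}
Let $\Lambda\ge1$. An open ball $B$ is \emph{$\Lambda$-interpolating} if, for all measures $\nu_0,\nu_1\le\mm|_B$ of equal mass, there is a measure $\ppi$ on $\Geo(\X)$ such that $(\e_0,\e_1)_\#\ppi$ is a coupling of $\nu_0$ and $\nu_1$ that is optimal for the cost $\sfd^2$, and $(\e_t)_\#\ppi\le\Lambda\mm$ for all $t\in[0,1]$. The space has \emph{property} (I) if, for every $\Lambda>1$, every point is the centre of a $\Lambda$-interpolating ball.
\end{definition}

This is a local form of the bounded interpolation property of \cite{GN}, for the single exponent $2$ and with constant tending to $1$.

\begin{theorem}[{Rajala \cite[Theorem 1.3]{Raj}}]
Let $(\X,\sfd,\mm)$ be a $\CD(K,N)$ space, with $K\in\R$ and $N\in(1,\infty]$. There is a function $\Lambda_{K,N}$, with $\Lambda_{K,N}(D)\to1$ as $D\searrow0$, such that any probability measures $\mu_0,\mu_1\le C\mm$ with ${\rm diam}(\spt\mu_0\cup\spt\mu_1)\le D$ are joined by a $W_2$-geodesic satisfying $\mu_t\le\Lambda_{K,N}(D)\,C\mm$ for all $t$.
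\end{theorem}

In \cite{Raj} spaces are geodesic by convention, but the construction uses only the $W_2$-geodesics supplied by the $\CD$ condition; compare \cite{GN}. Since $W_2$-geodesics lift to measures on $\Geo(\X)$ \cite{Lis}, \emph{every $\CD(K,N)$ space with $N\le\infty$ has property} (I).

\section{Master families of geodesic plans}

\subsection{The geodesic variation}
In this subsection the space is arbitrary. Let $\ppi$ be a Borel measure, possibly infinite, on the set of non-constant geodesics. Its \emph{barycenter} is
\[
\Ba(\ppi)(B)=\int\!\!\int_0^1\1_B(\gamma_s)\,\ell(\gamma)\,\d s\,\d\ppi(\gamma).
\]
We call $\ppi$ \emph{admissible} if $\Ba(\ppi)\le\mm$. In that case $\ppi$ is finite on bounded sets of geodesics whose length is bounded away from zero. For $f\in L^1(\mm)+L^\infty(\mm)$ and $\Omega$ open we define
\[
V^\ppi(f,\Omega)=\int|D(f\circ\gamma)|\big(\gamma^{-1}(\Omega)\cap(0,1)\big)\,\d\ppi(\gamma),\qquad
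V(f,\Omega)=\sup_{\ppi\text{ admissible}}V^\ppi(f,\Omega).
\]
These quantities do not depend on the Borel representative of $f$. By \eqref{eq:1D} and Fatou's lemma,
\begin{equation}\label{eq:lsc}
V(f,\Omega)\le\liminf_nV(f_n,\Omega)\qquad\text{if }f_n\to f\ \mm\text{-a.e.\ and }\sup_n\|f_n\|_\infty<\infty.
\end{equation}
If $V(f,\X)<\infty$, then $V_f^\ppi=\int\gamma_\#|D(f\circ\gamma)|\,\d\ppi(\gamma)$ is a finite measure for each admissible $\ppi$. We let $V_f$ be the least measure above all the $V^\ppi_f$. The one-dimensional rules give $V_{h\circ f}\le\Lip(h)V_f$ for Lipschitz $h\colon\R\to\R$, and $V_{f+g}\le V_f+V_g$.

\begin{lemma}\label{lem:measure}
If $V(f,\X)<\infty$, then $V_f(\Omega)=V(f,\Omega)$ for every open set $\Omega$. Moreover, $V_f$ is the limit in total variation of measures $V_f^{\ppi_n}$ with $\ppi_n$ admissible.
\end{lemma}
\begin{proof}
Let $\ppi$ be admissible and $U$ open. Replace each $\gamma$ by its restrictions to the closures of the components of $\gamma^{-1}(U)\cap(0,1)$, reparametrised on $[0,1]$. This is a Borel operation, since components can be labelled by the first rational number they contain in a fixed enumeration. It produces a measure $\ppi_U$ with $\Ba(\ppi_U)=\Ba(\ppi)|_U$ and $V_f^{\ppi_U}=V_f^\ppi|_U$.

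Now $V_f(\Omega)$ is the supremum of the finite sums $\sum_iV_f^{\ppi_i}(B_i)$ with $B_i\subseteq\Omega$ disjoint Borel sets. By inner regularity we may take the $B_i$ compact, and then enlarge them to disjoint open sets $U_i\subseteq\Omega$. As $\sum_i(\ppi_i)_{U_i}$ is admissible, $V_f(\Omega)\le V(f,\Omega)$. The opposite inequality is clear. The last claim follows because $V_f^\ppi\le V_f$ and $\sup_\ppi V_f^\ppi(\X)=V_f(\X)$.
\end{proof}

\begin{proposition}\label{prop:cut}
If $f\in\BV^\star_\PG(\X)$, then $V(f,\Omega)\le|\DD f|^\star_\PG(\Omega)$ for every open set $\Omega$.
\end{proposition}
\begin{proof}
Put $C=|\DD f|^\star_\PG(\Omega)$ and fix an admissible $\ppi$. We may assume that some $\bar\gamma\in\spt\ppi$ meets $\Omega$. It suffices to show that
\begin{equation}\label{eq:q}
V^\ppi(f,\Omega\setminus\{q\})\le C\qquad\text{whenever }q=\bar\gamma_{\bar s}\in\Omega,\ \bar s\in(0,1).
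\end{equation}
Indeed, two different choices of $q$ give $V^\ppi(f,\Omega)\le2C$. Hence $V^\ppi(f,\cdot)$ is a finite measure on $\Omega$, and one of the uncountably many points $q$ is not an atom.

\step1 Put $\Omega'=\Omega\setminus\{q\}$. Fix $\varphi_0=0,\varphi_1,\varphi_2,\ldots\in C_c^1(0,1)$ with $|\varphi_k|\le1$, such that the supremum in \eqref{eq:1D} can always be taken over those $\varphi_k$ that are supported in $U$. Let $\Gamma_n$ be the set of geodesics with $1/n\le\ell\le n$ that start in $B_n(q)$. For $\gamma\in\Gamma_n$, let $\varphi_\gamma$ be the first maximiser of $-\int(f\circ\gamma)\varphi_k'$ among the $\varphi_k$ with $k\le n$ and $\sfd(\gamma(\spt\varphi_k),\X\setminus\Omega')\ge1/n$. By monotone convergence,
\[
A_n:=-\int_{\Gamma_n}\int_0^1f(\gamma_s)\varphi_\gamma'(s)\,\d s\,\d\ppi(\gamma)\nearrow V^\ppi(f,\Omega').
\]
Fix $n$. For small $\delta>0$ write $h=\delta/\ell(\gamma)\le n\delta$, and define a finite measure $\ppi_\delta$ by
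\[
\int F\,\d\ppi_\delta=\int_{\Gamma_n}\frac1h\int\Big[\varphi_\gamma^+(s)F(\restr_s^{s+h}\gamma)+\varphi_\gamma^-(s)F(\restr_{s+h}^s\gamma)\Big]\d s\,\d\ppi(\gamma).
\]
It is concentrated on geodesics of length $\delta$. Its trace is bounded and has distance at least $1/n-\delta$ from $\X\setminus\Omega'$.

For small $\delta$ we have $h\Lip(\varphi_\gamma)\le1$, so that $\varphi_\gamma^+(a)+\varphi_\gamma^-(b)\le1$ whenever $|a-b|\le h$. Therefore
\[
(\e_t)_\#\ppi_\delta(B)=\int_{\Gamma_n}\frac{\ell(\gamma)}\delta\int_0^1\1_B(\gamma_r)\big[\varphi_\gamma^+(r-th)+\varphi_\gamma^-(r-(1-t)h)\big]\d r\,\d\ppi\le\frac{\mm(B)}\delta.
\]
Moreover, by dominated convergence,
\[
\int\Delta_f\,\d\ppi_\delta=\int_{\Gamma_n}\int_0^1f(\gamma_s)\frac{\varphi_\gamma(s-h)-\varphi_\gamma(s)}h\,\d s\,\d\ppi\longrightarrow A_n\qquad\text{as }\delta\searrow0.
\]

\step2 We perturb $\ppi_\delta$ to make it $\infty$-optimal. Let $\Gamma'$ be a bounded neighbourhood of $\bar\gamma$ on which $\ell>\ell(\bar\gamma)/2$, and define $\eeta_\delta$ by
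\[
\int F\,\d\eeta_\delta=\int_{\Gamma'}\frac1h\int_0^{1-h}\1_{\{\delta<\sfd(\gamma_s,q)<2\delta\}}\,F(\restr_s^{s+h}\gamma)\,\d s\,\d\ppi(\gamma).
\]
Again all geodesics have length $\delta$, and $(\e_t)_\#\eeta_\delta\le\mm/\delta$. The trace lies in $\bar B_{3\delta}(q)$. For small $\delta$ this ball has positive distance from $\X\setminus\Omega$ and from the trace of $\ppi_\delta$. Considering $\gamma$ near $\bar\gamma$ and $s$ slightly below $\bar s-\delta/\ell(\bar\gamma)$, we see that $q\in\spt(\e_1)_\#\eeta_\delta$.

Let $\varepsilon\in(0,1)$ and let $M$ be the mass of $\ppi_\delta+\varepsilon\eeta_\delta$. The initial marginal of this measure gives no mass to $B_\delta(q)$, while $q$ is in the support of the final marginal. So every coupling of the two marginals has $\|\sfd\|_{L^\infty}\ge\delta$. Thus $(\ppi_\delta+\varepsilon\eeta_\delta)/M$ belongs to $\PG$, with $\Lip=\delta$ and $\Comp\le1/(\delta M)$. By \eqref{eq:star},
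\[
\int\Delta_f\,\d(\ppi_\delta+\varepsilon\eeta_\delta)\le C.
\]
Letting $\varepsilon\searrow0$, then $\delta\searrow0$, then $n\to\infty$, we obtain \eqref{eq:q}.
\end{proof}

\subsection{Transport across an interface}
From now on we assume property (I), except in Subsection \ref{ss:example}. In this subsection $u\colon\X\to[0,1]$ is a Borel function with $V(u,\X)<\infty$.

A finite measure $\alpha$ on $\X\times\X$ is a \emph{$\delta$-crossing} for $u$ if its marginals are bounded by $\mm|_{\{u=0\}}$ and $\mm|_{\{u=1\}}$ respectively, and $\sfd(x,y)\le\delta$ for $\alpha$-a.e.\ $(x,y)$. We write $|\alpha|$ for its mass and put $c(\alpha)=\int\sfd^2\,\d\alpha\le\delta^2|\alpha|$.

\begin{lemma}\label{lem:key}
\begin{itemize}
\item[\rm i)] If $B$ is $\Lambda$-interpolating and $\alpha$ is a $\delta$-crossing concentrated on $B\times B$, then $|\alpha|\le\Lambda\delta V_u(\X)$.
\item[\rm ii)] Let $H$ be compact and $\delta_n\to0$. Let $\alpha_n$ be $\delta_n$-crossings with $\sfd(x,H)\le\delta_n$ for $\alpha_n$-a.e.\ $(x,y)$. Then, with the convention $0/0=0$,
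\[
\limsup_n\frac{|\alpha_n|}{\delta_n}\le\limsup_n\Big(\frac{|\alpha_n|^3}{c(\alpha_n)}\Big)^{1/2}\le V_u(H).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\alpha$ be as in i), with first marginal concentrated on a Borel set $S$. For $\rho\in(\delta,\infty]$, let $S^\rho$ be the open $\rho$-neighbourhood of $S$. We claim that
\begin{equation}\label{eq:holder}
(1-\delta^2/\rho^2)\,|\alpha|\le\big(\Lambda V_u(S^\rho)\big)^{2/3}c(\alpha)^{1/3}.
\end{equation}
Let $\ppi$ interpolate the marginals of $\alpha$ as in the definition of a $\Lambda$-interpolating ball. Then $\int\ell^2\d\ppi\le c(\alpha)$. By Chebyshev's inequality, $\ppi'=\ppi|_{\{\ell<\rho\}}$ has mass at least $(1-\delta^2/\rho^2)|\alpha|$.

Almost every curve of $\ppi'$ stays in $S^\rho$ and has $\Delta_u=1$; in particular it is non-constant. The measure $(\Lambda\ell)^{-1}\ppi'$ is admissible. Hence $u\circ\gamma\in\BV(0,1)$ for $\ppi'$-a.e.\ $\gamma$, and Lemma \ref{lem:ends} gives
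\[
\int\ell^{-1}\d\ppi'\le\int\ell^{-1}|D(u\circ\gamma)|((0,1))\,\d\ppi'\le\Lambda V_u(S^\rho).
\]
By H\"older's inequality the mass of $\ppi'$ is at most $(\int\ell^{-1}\d\ppi')^{2/3}(\int\ell^2\d\ppi')^{1/3}$. This proves \eqref{eq:holder}, and the choice $\rho=\infty$ gives i).

The first inequality in ii) follows from $c(\alpha_n)\le\delta_n^2|\alpha_n|$. For the second, fix $\Lambda>1$ and an open set $\Omega\supseteq H$. Cover $H$ by finitely many open balls $B_j\subseteq\Omega$ such that $V_u(\partial B_j)=0$ and the doubled balls are $\Lambda$-interpolating. Put $S_j=B_j\setminus\bigcup_{i<j}B_i$. For large $n$, the measure $\alpha_n$ is the sum of its restrictions to the sets $S_j\times\X$, and \eqref{eq:holder} applies to each of them. Summing and using H\"older's inequality again,
\[
(1-\delta_n^2/\rho^2)\,|\alpha_n|\le\Big(\Lambda\sum_jV_u(S_j^\rho)\Big)^{2/3}c(\alpha_n)^{1/3}.
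\]
As $\rho\searrow0$, we have $\sum_jV_u(S_j^\rho)\to\sum_jV_u(\bar S_j)=\sum_jV_u(S_j)\le V_u(\Omega)$. So the second $\limsup$ is at most $\Lambda V_u(\Omega)$. We conclude by the arbitrariness of $\Lambda$ and $\Omega$.
\end{proof}

The next notion measures how much room a set offers near a given measure.

\begin{definition}
A \emph{fan} in a Borel set $A$ is a finite measure $\tau$ on the space of $1$-Lipschitz curves $[0,r]\to\X$, for some $r>0$, such that $\int_0^r(\e_s)_\#\tau\,\d s\le\mm|_A$. Its \emph{base} is $(\e_0)_\#\tau$. We denote by $\cS(A)$ the closure in total variation of the set of bases of fans in $A$.
\end{definition}

Fans can be shortened and reweighted. Hence any measure below a base is a base, $\cS(A)$ increases with $A$, and
\begin{equation}\label{eq:add}
\cS(A)+\cS(A')\subseteq\cS(A\cup A')\qquad\text{if }A\cap A'=\emptyset.
\end{equation}
Using constant curves, we see that $\cS(A)$ contains every finite measure $\sigma\ll\mm|_A$.

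\begin{lemma}\label{lem:fan}
The measure $V_u$ belongs to $\cS(\{u>0\})$ and to $\cS(\{u<1\})$.
\end{lemma}
\begin{proof}
By symmetry and Lemma \ref{lem:measure}, it is enough to show that $V_u^\ppi\in\cS(\{u>0\})$ for $\ppi$ admissible. By the one-dimensional coarea formula, $V_u^\ppi$ is the image under $(\gamma,t,s)\mapsto\gamma_s$ of the finite measure
\[
\d\ppi(\gamma)\,\d t\,\d|D\1_{\{u\circ\gamma>t\}}|(s),\qquad t,s\in(0,1).
\]
For a.e.\ $(\gamma,t)$, the set $\{u\circ\gamma>t\}$ is, up to a null set, a finite union of intervals with disjoint closures. The measure $|D\1_{\{u\circ\gamma>t\}}|$ counts their endpoints in $(0,1)$.

Given $r>0$, keep the triples $(\gamma,t,s)$ for which the interval with endpoint $s$ has length at least $2r/\ell(\gamma)$. Send each such triple to the curve $[0,r]\ni p\mapsto\gamma_{s\pm p/\ell(\gamma)}$, with the sign that points into the interval. Call $\tau_r$ the image measure. For fixed $(\gamma,t)$ these pieces of $\gamma$ do not overlap, and $u>t$ a.e.\ along them. Thus
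\[
\int_0^r(\e_p)_\#\tau_r\,\d p\le\int_0^1\Ba(\ppi)|_{\{u>t\}}\,\d t\le\mm|_{\{u>0\}}.
\]
So $\tau_r$ is a fan in $\{u>0\}$, and its base increases to $V_u^\ppi$ as $r\searrow0$.
\end{proof}

For $a,b\in(0,\infty]$ define
\[
\psi(a,b)=\bigg(\int_0^1\Big(\frac pa+\frac{1-p}b\Big)^2\d p\bigg)^{-1/2},
\]
and put $\psi(a,b)=0$ if $\min\{a,b\}=0$. This function is symmetric, continuous and nondecreasing in each variable. It satisfies $\psi(a,a)=a$ and $\psi(a,\infty)=\sqrt3\,a$, so that $\psi\le\sqrt3\min\{a,b\}$. The crucial property is
\begin{equation}\label{eq:strict}
\psi(a,b)>\min\{a,b\}\qquad\text{if }a,b>0\text{ and }a\ne b.
\end{equation}

\begin{proposition}\label{prop:psi}
Let $\lambda$ be a finite measure and $a,b\in L^1(\lambda)$ be non-negative. If $a\lambda\in\cS(\{u=0\})$ and $b\lambda\in\cS(\{u=1\})$, then $V_u\ge\psi(a,b)\lambda$.
\end{proposition}
\begin{proof}
If bases $\sigma_n$ converge to $a\lambda$, so do the bases $\sigma_n\wedge a\lambda$, and similarly for $b\lambda$. Passing to $\lambda$-a.e.\ convergent densities and using Fatou's lemma, we may assume that $a\lambda$ and $b\lambda$ are the bases of fans $\tau^0$ and $\tau^1$ with the same $r$. Disintegrate them with respect to the initial point:
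\[
\tau^0=\int\tau^0_z\,a(z)\,\d\lambda(z),\qquad\tau^1=\int\tau^1_z\,b(z)\,\d\lambda(z).
\]
Write $\psi=\psi(a(z),b(z))$. Fix a compact set $H\subseteq\{ab>0\}$ and put $A=\int_H\psi\,\d\lambda$. For $0<\varepsilon<r/\sqrt3$, let $\alpha_\varepsilon$ be the image of the measure
\[
\varepsilon\psi\,\d p\,\d\tau_z^0(\xi)\,\d\tau_z^1(\zeta)\,\d\lambda|_H(z),\qquad p\in(0,1),
\]
under the map with values $\big(\xi(\varepsilon p\psi/a),\,\zeta(\varepsilon(1-p)\psi/b)\big)$.

The substitution $s=\varepsilon p\psi/a$ turns $\varepsilon\psi\,\d p$ into $a\,\d s$. So the first marginal of $\alpha_\varepsilon$ is at most $\int_0^r(\e_s)_\#\tau^0\,\d s\le\mm|_{\{u=0\}}$. In the same way the second is at most $\mm|_{\{u=1\}}$. Both curves start at $z$, so the two points are at distance at most
\[
\varepsilon\psi\Big(\frac pa+\frac{1-p}b\Big)\le\sqrt3\,\varepsilon,
\]
and the first lies within $\sqrt3\,\varepsilon$ of $H$. Thus $\alpha_\varepsilon$ is a $\sqrt3\,\varepsilon$-crossing. Its mass is $\varepsilon A$, and $c(\alpha_\varepsilon)\le\varepsilon^3A$ by the definition of $\psi$. Lemma \ref{lem:key} ii) gives $V_u(H)\ge A$. We conclude by inner regularity.
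\end{proof}

\subsection{A coarea inequality}
Let $f\in L^1(\mm)$ satisfy $V(f,\X)<\infty$. In this subsection \emph{interval} means a non-empty bounded open interval with rational endpoints, and $I\prec J$ means $\sup I\le\inf J$. For $I=(a,b)$ put
\[
f_I=\min\{(f-a)^+,b-a\},\qquad u_I=\frac{f_I}{|I|},\qquad \theta(I)=\frac{\d V_{f_I}}{\d V_f},\qquad v(I)=\frac{\theta(I)}{|I|}.
\]
Thus $V_{u_I}=v(I)V_f$.

\begin{lemma}\label{lem:levels}
If $I_1,\ldots,I_k$ are intervals with disjoint closures, then $\sum_jV_{f_{I_j}}\le V_f$.
\end{lemma}
\begin{proof}
At $V_f$-a.e.\ point the following hold for all intervals:
\begin{itemize}
\item[a)] $\theta(I)\le\theta(J)\le1$ if $I\subseteq J$;
\item[b)] $\theta((a,c))\le\theta((a,b))+\theta((b,c))$ if $a<b<c$;
\item[c)] $v(J)\ge\psi(v(I),v(I'))$ if $I\prec J\prec I'$.
\end{itemize}
Items a) and b) follow from the chain rule and from subadditivity. For c), note that $\{u_I<1\}\subseteq\{u_J=0\}$ and $\{u_{I'}>0\}\subseteq\{u_J=1\}$, and apply Lemma \ref{lem:fan} and Proposition \ref{prop:psi}. We fix a point where a), b) and c) hold, and prove that $\sum_j\theta(I_j)\le1$ there.

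\step1 Let $S$ be the set of $c\in\R$ such that $\theta(I)>0$ for every interval $I\ni c$. By compactness, a) and b),
\begin{equation}\label{eq:outside}
\theta(I)=0\qquad\text{if }\bar I\cap S=\emptyset.
\end{equation}
If $S$ has at most one point, then at most one $\theta(I_j)$ is non-zero, and we are done by a).

\step2 Suppose that $c_-:=\inf S<c_+:=\sup S$. For $c\in(c_-,c_+)$ define
\[
w^-(c)=\sup\{v(I):\sup I\le c\},\qquad w^+(c)=\sup\{v(I):\inf I\ge c\}.
\]
Both take values in $(0,\infty]$. The first is nondecreasing and the second is nonincreasing. By c), every interval $J=(c_1,c_2)$ with $\bar J\subseteq(c_-,c_+)$ satisfies
\begin{equation}\label{eq:squeeze}
\psi\big(w^-(c_1),w^+(c_2)\big)\le v(J)\le\min\{w^-(c_2),w^+(c_1)\}.
\end{equation}
Let $J$ shrink to a point $c$ at which both $w^-$ and $w^+$ are continuous. We get $\psi(w^-(c),w^+(c))\le\min\{w^-(c),w^+(c)\}$, so $w^-(c)=w^+(c)$ by \eqref{eq:strict}. Such points are dense, and the two functions are monotone in opposite directions. Hence both are equal to one constant $w>0$ on $(c_-,c_+)$.

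Now \eqref{eq:squeeze} gives $v(J)=w$ for all $J$ as above. By a), it follows that $w(c_+-c_-)\le1$.

\step3 Every interval $I$ either lies on one side of a point of $(c_-,c_+)$, or splits into two intervals that do. So $\theta(I)\le w|I|$, by b) and the definition of $w^\pm$. Cutting $I$ at rational points just outside $[c_-,c_+]$ and using \eqref{eq:outside}, we improve this to $\theta(I)\le w\,|I\cap(c_-,c_+)|$. Therefore $\sum_j\theta(I_j)\le w(c_+-c_-)\le1$.
\end{proof}

\begin{proposition}\label{prop:coarea}
For every open set $\Omega$, the function $t\mapsto V(\1_{\{f>t\}},\Omega)$ is bounded a.e.\ by a Borel function whose integral over $\R$ is at most $V_f(\Omega)$.
\end{proposition}
\begin{proof}
Let $\mathcal I_n$ consist of the intervals $(k2^{-n},(k+1)2^{-n}-4^{-n})$ with $k\in\mathbb Z$ and $|k|\le n2^n$. Put $\Phi_n=\sum_{I\in\mathcal I_n}V_{u_I}(\Omega)\1_I$. By Lemma \ref{lem:levels}, $\int\Phi_n\le V_f(\Omega)$.

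By the Borel--Cantelli lemma, a.e.\ $t$ belongs to some $I_n\in\mathcal I_n$ for all large $n$. If also $\mm(\{f=t\})=0$, then $u_{I_n}\to\1_{\{f>t\}}$ $\mm$-a.e., and \eqref{eq:lsc} gives $V(\1_{\{f>t\}},\Omega)\le\liminf_n\Phi_n(t)$. Fatou's lemma concludes the proof.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Geodesic master plans]\label{thm:main}
Let $(\X,\sfd,\mm)$ have property {\rm(I)}; for instance, let it be any $\CD(K,N)$ space with $K\in\R$ and $N\in(1,\infty]$. Then $\PG$ is a master family for $\BV(\X)$. More precisely, $\BV^\star_\PG(\X)=\BV(\X)$, and
\[
|\DD f|(\Omega)=|\DD f|_\PG(\Omega)=|\DD f|^\star_\PG(\Omega)=V_f(\Omega)
\]
for every $f\in\BV(\X)$ and every open set $\Omega\subseteq\X$.
\end{theorem}
\begin{proof}
Let $f\in\BV^\star_\PG(\X)$. By Proposition \ref{prop:cut}, $V(f,\X)<\infty$. Fix an $\infty$-test plan $\eeta$, and put $C=\Comp(\eeta)$ and $L=\Lip(\eeta)$. We may assume $L>0$.

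\step1 Let $E$ be a Borel set with $V(\1_E,\X)<\infty$. Let $\Gamma$ be a compact set of curves, and let $H$ be the compact set that they sweep out. Define $\alpha_n$ as the restriction to $(\X\setminus E)\times E$ of
\[
\frac1{Cn}\sum_{i=1}^n(\e_{(i-1)/n},\e_{i/n})_\#(\eeta|_\Gamma).
\]
This is an $(L/n)$-crossing for $\1_E$, concentrated on $H\times H$. Telescoping gives $\int_\Gamma\Delta_{\1_E}\d\eeta\le Cn|\alpha_n|$. Applying Lemma \ref{lem:key} ii) and then letting $\eeta(\Gamma)\nearrow1$, we obtain
\[
\int\Delta_{\1_E}\,\d\eeta\le CL\,V(\1_E,\X).
\]

\step2 By Fubini's theorem, Step 1 and Proposition \ref{prop:coarea},
\[
\int\Delta_f\,\d\eeta=\int_\R\int\Delta_{\1_{\{f>t\}}}\,\d\eeta\,\d t\le CL\,V_f(\X).
\]
Theorem \ref{thm:DM} shows that $f\in\BV(\X)$ and $|\DD f|(\X)\le V_f(\X)$. On the other hand, Proposition \ref{prop:cut} and \eqref{eq:easy} give
\[
V_f(\Omega)\le|\DD f|^\star_\PG(\Omega)\le|\DD f|_\PG(\Omega)\le|\DD f|(\Omega)
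\]
for all open $\Omega$. So $V_f\le|\DD f|$ as measures. Their total masses agree, hence they are equal.
\end{proof}

We recall the curvewise notion of \cite[Section 4]{NPS}. A sequence of non-negative functions $g_n\in L^1(\mm|_\Omega)$ is a \emph{curvewise $\ppi$-bound} for $f$ on $\Omega$ if, for $\ppi$-a.e.\ $\gamma$,
\[
|D(f\circ\gamma)|((a,b))\le\liminf_n\int_a^bg_n(\gamma_t)|\dot\gamma_t|\,\d t\qquad\text{whenever }0<a<b<1,\ \gamma((a,b))\subseteq\Omega.
\]
The infimum of $\liminf_n\int_\Omega g_n\,\d\mm$ over such sequences is denoted by $|\DD f|^{\sf cw}_\ppi(\Omega)$. The space $\BV^{\sf cw}_\ppi(\X)$ consists of those $f\in L^1(\mm)$ for which it is finite when $\Omega=\X$.

\begin{corollary}\label{cor:count}
Under property {\rm(I)}, a countable subfamily of $\PG$ is a master family for $\BV(\X)$. Moreover, there is an $\infty$-test plan $\ppi_{\sf m}$, concentrated on geodesics, such that $\BV^{\sf cw}_{\ppi_{\sf m}}(\X)=\BV(\X)$ and $|\DD f|^{\sf cw}_{\ppi_{\sf m}}=|\DD f|$ for all $f\in\BV(\X)$.
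\end{corollary}
\begin{proof}
On any metric measure space, the proof of \cite[Theorem 3.9]{NPS} extracts a countable master family from any family $\Pi$ such that $\BV^\star_\Pi(\X)=\BV(\X)$ and $|\DD f|^\star_\Pi(\X)=|\DD f|(\X)$ for all $f\in\BV(\X)$. By Theorem \ref{thm:main} we may take $\Pi=\PG$. The proof of \cite[Theorem 4.6]{NPS} turns any countable master family into a single curvewise master plan, using only restrictions to subintervals and convex combinations. Both operations preserve concentration on geodesics.
\end{proof}

\subsection{Sharpness of the interpolation hypothesis}\label{ss:example}

\begin{proposition}\label{prop:example}
For every $\Lambda>1$ there is a measure $\mm$ on the Euclidean plane, with $\mathcal L^2\le\mm\le\Lambda\mathcal L^2$, such that all balls are $\Lambda$-interpolating but the $\infty$-test plans concentrated on geodesics do not form a master family.
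\end{proposition}
\begin{proof}
Let $Z\subseteq(1,2)$ be compact, nowhere dense and of positive measure. Put $\mm=(1+(\Lambda-1)\1_Z(|x|))\mathcal L^2$. Euclidean displacement interpolation preserves upper bounds on Lebesgue densities \cite{McC}, so all balls are $\Lambda$-interpolating.

The image under $x\mapsto|x|$ of the length measure on an open segment has a lower semicontinuous density. By Fatou's lemma, so does the image of $\Ba(\ppi)$ for any admissible $\ppi$; call this density $\kappa$. The open set $\{r>0:\kappa(r)>2\pi r\}$ meets the dense open set $(0,\infty)\setminus Z$ in a null set, so it is empty. Hence $\int G(|x|)\,\d\Ba(\ppi)\le\int G(|x|)\,\d x$ for every Borel $G\ge0$.

Choose a non-negative $\zeta\in C^1_c((1,2))$ that is positive on $Z$. For a positive integer $k$ define, in polar coordinates, $f=k^{-1}\zeta(r)\,{\rm dist}(k\phi,2\pi\mathbb Z)$. Its local Lipschitz constant is at most $\zeta(r)/r+\pi|\zeta'(r)|/k$. Therefore
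\[
V_f(\X)\le\int\frac{\zeta(|x|)}{|x|}\,\d x+O(1/k).
\]
A geodesic $\infty$-test plan becomes admissible once we discard its constant curves and divide by $\Comp\cdot\Lip$. So $V_f$ satisfies \eqref{eq:BV} for all geodesic plans.

Now test \eqref{eq:BV} with the plan that starts from the normalised restriction of $\mm$ to $\{1<|x|<2\}$ and moves along the circles centred at $0$ with unit speed. This gives
\[
|\DD f|(\X)\ge\int\frac{\zeta(|x|)}{|x|}\,\d\mm=\int\frac{\zeta(|x|)}{|x|}\,\d x+2\pi(\Lambda-1)\int_Z\zeta\,\d r.
\]
For large $k$ the right-hand side exceeds $V_f(\X)$.
\end{proof}

\section{Two-sidedness of sets of finite perimeter}

We write $P(E,\cdot)=|\DD\1_E|$ when $\1_E\in\BV(\X)$.

\begin{theorem}\label{thm:two}
Assume property {\rm(I)}, and let $E,F$ be disjoint Borel sets with $\1_E,\1_F\in\BV(\X)$. Then the only non-negative measure below all three of $P(E,\cdot)$, $P(F,\cdot)$ and $P(E\cup F,\cdot)$ is zero.
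\end{theorem}
\begin{proof}
Let $p_E,p_F,p_G$ be the densities of the three measures with respect to their sum $\lambda$, and put $G=\X\setminus(E\cup F)$. By Theorem \ref{thm:main} and Lemma \ref{lem:fan}, $p_A\lambda=V_{\1_A}\in\cS(A)$ for $A=E,F,G$. By \eqref{eq:add}, $(p_F+p_G)\lambda\in\cS(\X\setminus E)$. Proposition \ref{prop:psi}, applied to $u=1-\1_E$, gives
\[
p_E\ge\psi(p_E,p_F+p_G)\qquad\lambda\text{-a.e.}
\]
By \eqref{eq:strict}, this forces $p_F+p_G\le p_E$ a.e.\ on $\{p_E>0\}$. Symmetrically, $p_E+p_G\le p_F$ a.e.\ on $\{p_F>0\}$. Hence $p_G=0$ a.e.\ on $\{p_Ep_F>0\}$.
\end{proof}

Let $\partial^*E$ be the set of points at which both $E$ and its complement have positive upper density. Let $\mathcal H$ be the codimension-one Hausdorff measure, built from the gauge $\mm(B_r(x))/r$.

\begin{corollary}\label{cor:two}
Every $\CD(K,N)$ space with $N<\infty$ has the two-sidedness property. That is, if $E$ and $F$ are disjoint sets of finite perimeter, then $\X\setminus(E\cup F)$ has density zero at $\mathcal H$-a.e.\ point of $\partial^*E\cap\partial^*F$.
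\end{corollary}
\begin{proof}
We work in $\spt\mm$. The claim is local, so after intersecting with a ball of finite perimeter we may assume that $E$ and $F$ are bounded. The space is uniformly locally doubling \cite{Stu} and supports a local $(1,1)$-Poincar\'e inequality \cite{Raj}. By \cite[Theorem 5.3]{Amb}, the perimeter of a set $A$ of finite perimeter and $\mathcal H|_{\partial^*A}$ are then mutually absolutely continuous. Theorem \ref{thm:two} yields
\[
\mathcal H\big(\partial^*E\cap\partial^*F\cap\partial^*(E\cup F)\big)=0.
\]
At a point of $\partial^*E\setminus\partial^*(E\cup F)$ the set $E\cup F$ has positive upper density, so its complement has density zero.
\end{proof}

\appendix
\section{A geodesic master plan for \texorpdfstring{$W^{1,1}$}{W11}}\label{app}

A function $f\in L^1(\mm)$ belongs to $W^{1,1}(\X)$ if there is a non-negative $G\in L^1(\mm)$ such that, for every $\infty$-test plan $\eeta$,
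\[
|\Delta_f(\gamma)|\le\int_0^1G(\gamma_t)|\dot\gamma_t|\,\d t\qquad\text{for }\eeta\text{-a.e.\ }\gamma.
\]
The least such $G$ is $|Df|_1$. On any space, $f\in W^{1,1}(\X)$ implies $f\in\BV(\X)$ and $|\DD f|\le|Df|_1\mm$ \cite[Appendix B]{NPS}. The converse fails in general.

\begin{theorem}\label{thm:W11}
Assume property {\rm(I)}. If $f\in\BV(\X)$ and $|\DD f|=g\mm$, then $f\in W^{1,1}(\X)$ and $|Df|_1=g$.
\end{theorem}
\begin{proof}
Fix Borel representatives of $f$ and $g$, and recall that $V_f=|\DD f|$.

\step1 Let $H$ be a compact subset of a $2$-interpolating ball. Let $\alpha_n$ be measures on $H\times H$ with marginals at most $\mm$, such that $\sfd\le\delta_n$ $\alpha_n$-a.e., where $\delta_n\to0$. We claim that
\begin{equation}\label{eq:fun}
\limsup_n\frac1{\delta_n}\int(f(y)-f(x))^+\,\d\alpha_n(x,y)\le\int_Hg\,\d\mm.
\end{equation}
The integral on the left equals $\int_\R\alpha_n(\{f\le t\}\times\{f>t\})\,\d t$. After division by $\delta_n$, the integrand has an integrable majorant, by Lemma \ref{lem:key} i) and Proposition \ref{prop:coarea}. Fatou's lemma, Lemma \ref{lem:key} ii) and Proposition \ref{prop:coarea} then bound the $\limsup$ by $V_f(\Omega)$ for each open $\Omega\supseteq H$. This proves \eqref{eq:fun}.

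\step2 We use the notation of Lemma \ref{lem:levels}. Let $J\prec I$. Since $V_f\ll\mm$, every multiple of $V_f|_{\{f\le\inf J\}}$ lies in $\cS(\{u_J=0\})$. Also $V_{u_I}\in\cS(\{u_J=1\})$. Proposition \ref{prop:psi} therefore gives
\[
v(J)\ge\psi(\infty,v(I))=\sqrt3\,v(I)\qquad V_f\text{-a.e.\ on }\{f\le\inf J\}.
\]
At a point where $f<\inf I$, fix $J$ with $\bar J\subseteq(f,\inf I)$ and insert arbitrarily many consecutive intervals between $J$ and $I$. Iterating the inequality shows that $v(I)=0$. The case $f>\sup I$ is symmetric. Hence $V_{f_I}$ is concentrated on $\{f\in\bar I\}$. By Theorem \ref{thm:main}, this measure is the total variation of $f_I$, after subtracting a constant to make $f_I$ integrable.

Let $\eeta$ be an $\infty$-test plan and put $\nu_\gamma=|D(f\circ\gamma)|$. By \eqref{eq:BV}, for $\eeta$-a.e.\ $\gamma$ and all $I$, the measure $|D(f_I\circ\gamma)|$ is concentrated on $\{s:f(\gamma_s)\in\bar I\}$. A jump of $f\circ\gamma$ at $s$ would place $f(\gamma_s)$ in two disjoint closed intervals. So $f\circ\gamma$ has a continuous representative $F_\gamma$. On the open set $\{F_\gamma\in I\}$ we have $\nu_\gamma=|D(f_I\circ\gamma)|$. It follows that $F_\gamma(s)=f(\gamma_s)$ for $\nu_\gamma$-a.e.\ $s$, as well as for Lebesgue-a.e.\ $s$.

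\step3 Let $s_\gamma\colon[0,T_\gamma]\to[0,1]$ be the inverse of $s\mapsto s+\nu_\gamma((0,s))$. Put
\[
z(\gamma,r)=\gamma(s_\gamma(r)),\qquad\Phi(\gamma,r)=F_\gamma(s_\gamma(r)).
\]
Both maps are Lipschitz in $r$. Let ${\sf M}$ be the finite measure $\d\eeta(\gamma)\,\d r$ on $\{0<r<T_\gamma\}$. The map $s_\gamma$ sends $\d r$ to $\d s+\nu_\gamma$. Hence $z_\#{\sf M}\ll\mm$ by \eqref{eq:BV}, and $\Phi=f\circ z$ holds ${\sf M}$-a.e.\ by Step 2. We claim that
\begin{equation}\label{eq:slope}
|\partial_r\Phi|\le g(z)\,|\partial_rz|\qquad{\sf M}\text{-a.e.},
\end{equation}
where $|\partial_rz|$ is the metric speed.

Suppose not. Replacing $f$ by $-f$ if necessary, we find constants $k>k'>0$ and $L>0$, and a Borel set $Y$ with ${\sf M}(Y)>0$, on which
\[
\Phi=f\circ z,\qquad\partial_r\Phi>kL,\qquad|\partial_rz|<L,\qquad g(z)<k'.
\]
Write $z_\#({\sf M}|_Y)=\rho\mm$ and fix $\varepsilon>0$ with $(1+\varepsilon)k'<k$. Choose $c>0$ and a compact set $H$ with $\mm(H)>0$, contained in a $2$-interpolating ball, on which $c\le\rho\le(1+\varepsilon)c$ and $g<k'$. Replace $Y$ by $Y\cap z^{-1}(H)$.

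For $h>0$, let $Y_h$ be the set of $(\gamma,r)\in Y$ such that $(\gamma,r+h)\in Y$ and
\[
\Phi(\gamma,r+h)-\Phi(\gamma,r)\ge kLh,\qquad\sfd\big(z(\gamma,r),z(\gamma,r+h)\big)\le Lh.
\]
By continuity of translations in $L^1$, we have ${\sf M}(Y_h)\to{\sf M}(Y)\ge c\,\mm(H)$ as $h\searrow0$. The image of ${\sf M}|_{Y_h}/((1+\varepsilon)c)$ under $(\gamma,r)\mapsto(z(\gamma,r),z(\gamma,r+h))$ has both marginals at most $\mm|_H$. Applying \eqref{eq:fun} with $\delta=Lh$ gives $k\,\mm(H)/(1+\varepsilon)\le k'\mm(H)$, a contradiction.

Integrating \eqref{eq:slope} in $r$, we get $\nu_\gamma((0,1))\le\int_0^1g(\gamma_s)|\dot\gamma_s|\,\d s$ for $\eeta$-a.e.\ $\gamma$. By Lemma \ref{lem:ends}, $f\in W^{1,1}(\X)$ and $|Df|_1\le g$. The opposite inequality always holds.
\end{proof}

\begin{corollary}
Assume property {\rm(I)}, and let $\ppi_{\sf m}$ be the geodesic plan of Corollary \ref{cor:count}. Let $f,G\in L^1(\mm)$ with $G\ge0$. Suppose that for $\ppi_{\sf m}$-a.e.\ $\gamma$ we have $f\circ\gamma\in W^{1,1}(0,1)$ and $|(f\circ\gamma)'|\le(G\circ\gamma)|\dot\gamma|$ a.e. Then $f\in W^{1,1}(\X)$ and $|Df|_1\le G$.
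\end{corollary}
\begin{proof}
The constant sequence $g_n=G$ is a curvewise $\ppi_{\sf m}$-bound for $f$ on every open set. Hence $f\in\BV(\X)$ and $|\DD f|\le G\mm$, and Theorem \ref{thm:W11} applies.
\end{proof}

\end{document}
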